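\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of Millson's theorem on the cohomology
with local coefficients of compact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Millson determined the degrees in which a cocompact lattice in $SO(n,1)$ can
have cohomology with values in a given irreducible finite dimensional
representation. We give a short and elementary proof of his theorem. Vanishing
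follows from the Bochner formula and a comparison of Casimir eigenvalues. For
nonvanishing we write down one closed form and compute one of its periods. The
proof also yields an explicit congruence level.
\end{abstract}

\section{Introduction}

Our aim is to prove the main theorem of Millson's paper \cite{Millson}
(Theorem 1.2 there) from textbook facts alone. We begin with the notation
needed to state it.

Put $m=[\frac{n+1}{2}]$. In the usual coordinates, the highest weight of an
irreducible finite dimensional representation of $SO(n,1)$ is a sequence of
integers $\mu=(b_1,\dots,b_m)$ with $b_1\geq\dots\geq b_{m-1}\geq|b_m|$, and
with $b_m\geq 0$ if $n$ is even.

\begin{dfn}
We write $i(\mu)$ for the number of indices $j$ with $b_j\neq0$, and we put
$|\mu|=\sum_j|b_j|$.
\end{dfn}

Fix a square-free integer $a>1$, let $\OO$ be the ring of integers of
$\Q(\sqrt a)$, and put
$$f(x)=-\sqrt a\,x_0^2+x_1^2+\dots+x_n^2 .$$
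For a nonzero ideal $\bb\subset\OO$, of norm $N\bb$, let $\Gamma(\bb)$ be the
group of matrices in $SO(f,\OO)$ congruent to $1$ modulo $\bb$.

\begin{thm}[Millson]\label{main}
Let $W$ be an irreducible representation of $SO(n,1)$ of highest weight $\mu$,
and let $\Phi\subset SO(n,1)$ be any cocompact lattice.
\begin{enumerate}
\item If $n=2m-1$ and $i(\mu)=m$, then $H^p(\Phi,W)=0$ for every $p$.
\item If $p<i(\mu)$ or $p>n-i(\mu)$, then $H^p(\Phi,W)=0$.
\item If $i(\mu)\leq p\leq n-i(\mu)$, then $H^p(\Gamma(\bb),W)\neq0$ for all
sufficiently deep $\bb$. In fact it is enough that
\begin{equation}\label{level}
\bb\subset 8a\,\OO\qquad\text{and}\qquad N\bb>4(|\mu|^2+2).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Statement 1 is a special case of statement 2, since every $p$ satisfies $p<m$
or $p>m-1$. Condition (\ref{level}) holds for every ideal divisible by
$8a(|\mu|+1)$; no explicit level is given in \cite{Millson}. We take $W$ to be
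complex, and real representations are handled by complexifying.
\end{rem}

In \cite{Millson} the vanishing statements are deduced from the
Vogan--Zuckerman classification of unitary representations with cohomology,
\cite{VZ}. Statement 3 is proved there by intersecting two embedded totally
geodesic cycles, following Millson and Raghunathan \cite{MR}. This takes an
intersection theory with local coefficients, the harmonic Schur functors, a
general position argument, and a theorem quoted from \cite{JM} and \cite{FOR}
which says that the cycles meet in one point in some congruence cover.

We use none of these. Statement 2 comes from an inequality in a finite
dimensional space, Lemma \ref{estimate}. For statement 3 we consider the
$p$-tuple of integral vectors
$$x=(e_1+te_{p+1},\ \dots,\ e_r+te_{p+r},\ e_{r+1},\ \dots,\ e_p),
\qquad r=i(\mu),$$
which makes sense exactly when $r\leq p\leq n-r$. We sum a bump form with a
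coefficient in $W$ over the orbit of $x$ and integrate over the compact
quotient of the coordinate subspace $\Hy^p$. This choice of $x$ settles the two
main difficulties. First, the period is a polynomial in $t$, and it is not the
zero polynomial because at $t=\sqrt{-1}$ the coefficient becomes a highest
weight vector (Lemma \ref{coefficient}). Second, $x$ projects to the standard
frame $e_1,\dots,e_p$, so that Cramer's rule identifies all the terms that
contribute to the period (Lemma \ref{orbit}). We need no embedded cycles and no
Poincar\'e duality.

Several of the ideas used here are old. The method of \S 2 is that of
Matsushima and Murakami \cite{MM} and Raghunathan \cite{Ra1}, \cite{Ra2}; see
also \cite{Saper}. We only carry it out for $SO(n,1)$, where the calculation is
short and gives the sharp range. The geometry behind statement 3 is still that
of \cite{MR} and \cite{Millson}. In particular Lemma \ref{orbit} is an
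effective version, for our configuration, of Theorem 7.2 of \cite{JM}, and the
use of congruences to remove unwanted intersections goes back to \cite{M76} and
\cite{MR}. Millson also tests a tensor against a highest weight vector, to see
that it is nonzero (\cite{Millson}, \S 4.3.3). Sums of dual forms over orbits
of integral vectors are basic to the work of Kudla and Millson \cite{KM} and,
with tensor coefficients, of Funke and Millson \cite{FM}. Lemma \ref{sheets}
replaces the usual argument with the spinor norm, as in \cite{MR}. The
determinant in its proof is Zassenhaus's expression \cite{Z} for that norm, and
the square-order argument is the one familiar from linking forms.

Parts of statement 3 are accessible by other methods. Li \cite{Li} obtained
about half of the range by theta lifting, and Gover and Sleigh \cite{GS} gave a
proof in degree one by tractor calculus. In low degrees Bergeron, Millson and
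Moeglin \cite{BMM} used Arthur's classification to show that totally geodesic
cycles span the cohomology. We do not consider that question, nor the results
on cup-products in \cite{Millson}.

Throughout, $G$ denotes the identity component of $SO(n,1)$. It acts on the
upper sheet $\Hy^n$ of the hyperboloid, preserving orientation. For a
torsion-free discrete subgroup $\Phi\subset G$, de Rham's theorem identifies
$H^*(\Phi,W)$ with the cohomology of the complex of smooth $W$-valued forms
$\omega$ on $\Hy^n$ that are \emph{equivariant}, meaning that
$\gamma^*\omega=\gamma\cdot\omega$ for all $\gamma\in\Phi$.

\section{The vanishing theorem}

In this section we prove the following theorem, which gives statements 1 and 2.

\begin{thm}\label{vanishing}
Let $\Phi$ be a cocompact lattice in $SO(n,1)$ and put $q=\min(p,n-p)$. If
$q<i(\mu)$, then $H^p(\Phi,W)=0$.
\end{thm}

Restriction to a subgroup of finite index is injective on cohomology. By
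Selberg's lemma we may therefore assume that $\Phi$ is torsion-free and lies in
$G$. We may then also assume $0\leq p\leq n$.

\subsection{The Bochner formula}

In this section we use coordinates in which the form is
$-x_0^2+x_1^2+\dots+x_n^2$. In terms of matrix units, the Lie algebra of $G$ is
spanned by
$$X_j=E_{j0}+E_{0j},\qquad X_{jk}=[X_j,X_k]=E_{jk}-E_{kj}
\qquad(1\leq j,k\leq n).$$
The $X_{jk}$ span the Lie algebra of the stabilizer $K=SO(n)$ of the base-point
$o$. Give $W$ a Hermitian product invariant under the compact real form
$SO(n+1)$. Then each $X_j$ is self-adjoint on $W$. Let $\epsilon_j$ be exterior
multiplication by the $j$-th basis vector on $\bigwedge^*\C^n$ and let
$\iota_j$ be its adjoint, so that
$\epsilon_j\iota_k+\iota_k\epsilon_j=\delta_{jk}$.

The rule $\eta(g)=g^{-1}\cdot(g^*\omega)_o$ identifies equivariant $p$-forms
$\omega$ with smooth $K$-equivariant functions
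$\eta:\Phi\backslash G\to\bigwedge^p\C^n\otimes W$. The exterior derivative
becomes
$$d=D+T,\qquad D=\sum_j\epsilon_jR_j,\qquad T=\sum_j\epsilon_j\otimes X_j,$$
where $R_j$ is differentiation along the left-invariant vector field $X_j$
(see \cite{MM} or \cite{BW}, Chapter VII, \S 2). The adjoints for the $L^2$
product on $\Phi\backslash G$ are $D^*=-\sum\iota_jR_j$ and
$T^*=\sum\iota_j\otimes X_j$. Hence
$$DT^*+T^*D=\sum_jR_jX_j=-(D^*T+TD^*),$$
and the mixed terms in $dd^*+d^*d$ cancel. With $Q=TT^*+T^*T$ we obtain
\begin{equation}\label{bochner}
\|d\eta\|^2+\|d^*\eta\|^2=\|D\eta\|^2+\|D^*\eta\|^2+(Q\eta,\eta).
\end{equation}

The operator $Q$ is an endomorphism of $\bigwedge^p\C^n\otimes W$. Since
$\epsilon_j\iota_k-\epsilon_k\iota_j$ is the action of $X_{jk}$ on
$\bigwedge^p\C^n$, we have
\begin{equation}\label{Q}
Q=\sum_j1\otimes X_j^2+\sum_{j,k}\epsilon_j\iota_k\otimes[X_j,X_k]
=\sum_j1\otimes X_j^2+\sum_{j<k}X_{jk}\otimes X_{jk}.
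\end{equation}

\subsection{A lower bound for $Q$}

Put $s=[\frac n2]$ and $C=-\sum_{j<k}X_{jk}^2$. We recall three standard facts,
see \cite{FH}, Lecture 25.
\begin{enumerate}
\item[(a)] On the irreducible $K$-module $U_\nu$ of highest weight
$\nu=(\nu_1,\dots,\nu_s)$, the Casimir element $C$ acts by
$c(\nu)=\sum_j\nu_j(\nu_j+n-2j)$. Likewise the Casimir element $C+\sum_jX_j^2$
of $G$ acts on $W$ by $\sum_j|b_j|(|b_j|+n+1-2j)$.
\item[(b)] If $U_\nu$ occurs in $W$, then $|\nu_j|\leq|b_j|$ for all $j\leq s$.
This is part of the branching rule.
\item[(c)] For any finite dimensional $K$-module $U$, each highest weight of
$U\otimes U_\nu$ has the form $\nu+\alpha$ with $\alpha$ a weight of $U$.
\end{enumerate}

\begin{lem}\label{estimate}
Every eigenvalue of $Q$ on $\bigwedge^p\C^n\otimes W$ is at least
$\sum_{j>q}|b_j|$.
\end{lem}

\begin{proof}
Decompose $W$ into $K$-modules $U_\nu$, and decompose each
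$\bigwedge^p\C^n\otimes U_\nu$ into modules $U_{\nu+\alpha}$ as in (c). We will
see that both sums on the right of (\ref{Q}) are scalars on $U_{\nu+\alpha}$.

By (a) and (b) the first sum is
$$\sum_{j\leq m}|b_j|(|b_j|+n+1-2j)-\sum_{j\leq s}\nu_j(\nu_j+n-2j)
\ \geq\ \sum_{j\leq m}|b_j| .$$
The inequality holds term by term. If $n$ is odd, the unmatched term $j=m$ is
$b_m^2\geq|b_m|$.

On $\bigwedge^p\C^n$ the operator $-X_{jk}^2$ is the projection onto the
monomials involving exactly one of the indices $j,k$. So $C$ acts there by
$p(n-p)=q(n-q)$. Expanding the action of $C$ on the tensor product, we find
that the second sum is
$$\tfrac12\bigl(q(n-q)+c(\nu)-c(\nu+\alpha)\bigr)
=\tfrac12\bigl(q(n-q)-c(\alpha)\bigr)-\sum_j\nu_j\alpha_j .$$
As a weight of $\bigwedge^p\C^n\cong\bigwedge^q\C^n$, the vector $\alpha$ has
at most $q$ nonzero entries, each equal to $\pm1$. Therefore
$$c(\alpha)\leq\sum_{j\leq q}(1+n-2j)=q(n-q),\qquad
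\sum_j\nu_j\alpha_j\leq\sum_{j\leq q}|b_j| .$$
Thus the second sum is at least $-\sum_{j\leq q}|b_j|$. Adding the two bounds
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
If $q<i(\mu)$, the self-adjoint operator $Q$ is positive definite by Lemma
\ref{estimate}. By the Hodge theorem each class in $H^p(\Phi,W)$ has a
representative $\eta$ with $d\eta=d^*\eta=0$. Then (\ref{bochner}) forces
$\eta=0$.
\end{proof}

\section{The standard arithmetic quotients and the choice of a coefficient}

\subsection{The groups $\Gamma$ and $\Gamma'$}

Let $V=\R^{n+1}$, with basis $e_0,\dots,e_n$ and with the bilinear form
$(\ ,\ )$ for which $(w,w)=f(w)$. We now take
$\Hy^n=\{z\in V: f(z)=-1,\ z_0>0\}$. Put $L=\OO^{n+1}$. A bar denotes Galois
conjugation in $\Q(\sqrt a)$. Note that $\bar f$ is positive definite.

We fix $\bb$ satisfying (\ref{level}) and write $\Gamma=\Gamma(\bb)$. The form
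$f$ is anisotropic over $\Q(\sqrt a)$ because $\bar f$ is definite. So for
every $n\geq1$ the group $\Gamma$ is a cocompact lattice in $SO(n,1)$, by the
compactness criterion of \cite{BHC} and \cite{MT}. It is torsion-free by
Minkowski's lemma, since it acts trivially on $L/4L$.

\begin{lem}\label{sheets}
Every $\gamma\in\Gamma$ preserves the sheet $\Hy^n$. Thus $\Gamma\subset G$.
\end{lem}

\begin{proof}
We use twice that $\det(1+k)\geq0$ for any isometry $k$ of a definite real
quadratic space. We first show that $\det(1+\gamma)>0$.

The matrix $S=\frac12(1+\gamma)$ has entries in $\OO$ and is congruent to $1$
modulo $4a$. Its determinant on the $\Z$-module $L$ is therefore an integer
$$\delta=\det S\cdot\det\bar S\equiv1\pmod{4a},$$
and $A=L/SL$ has order $|\delta|$, which is prime to $2a$. For $u,w\in L$ put
$$\langle u,w\rangle=\tr_{\Q(\sqrt a)/\Q}\,(S^{-1}u,w)\ \in\ \Q/\Z .$$
Since $\gamma$ is an isometry, $(y,Sy)=(Sy,Sy)$ for all $y$. Taking $y=S^{-1}u$
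gives $\langle u,u\rangle=0$. Clearly $\langle SL,L\rangle=0$, so we have an
alternating pairing on $A$. It is nondegenerate. Indeed, if
$\langle u,L\rangle=0$, then $S^{-1}u$ lies in the dual of $L$ for the trace
form, which is contained in $\frac1{2a}L$. Hence $2au\in SL$, and so $u\in SL$.

A maximal isotropic subgroup $I\subset A$ is its own annihilator, so
$|\delta|=|I|^2$. An odd square is congruent to $1$ modulo $4$, and so is
$\delta$. Thus $\delta>0$. Since $\bar\gamma$ preserves $\bar f$ we have
$\det\bar S\geq0$, and it follows that $\det S>0$.

Now suppose that $\gamma$ interchanges the sheets. Then $-\gamma$ preserves the
closed forward cone, and by Brouwer's theorem it has an eigenvalue $\lambda>0$.
We have $\lambda\neq1$ because $\det S\neq0$. As $-\gamma$ is an isometry,
$\lambda^{-1}$ is also an eigenvalue. The two eigenvectors are isotropic and
span a plane of signature $(1,1)$. If $k$ is the restriction of $\gamma$ to the
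definite orthogonal complement, then
$$\det(1+\gamma)=(1-\lambda)(1-\lambda^{-1})\det(1+k)\leq0,$$
a contradiction.
\end{proof}

For the rest of the paper we put $r=i(\mu)$ and fix $p$ with
$r\leq p\leq n-r$. If $p=0$, then $G$ acts trivially on $W$ and
$H^0(\Gamma,W)=W$. So we assume $p\geq1$. We split $V$ orthogonally as
$$V=V'\oplus V'',\qquad V'=\mathrm{span}\{e_0,\dots,e_p\},\qquad
V''=\mathrm{span}\{e_{p+1},\dots,e_n\},$$
and write $w=w'+w''$ accordingly. Let $\Hy^p=\Hy^n\cap V'$, oriented by the
global coordinates $z_1,\dots,z_p$. Let $\Gamma'$ be the subgroup of $\Gamma$
fixing $V''$ pointwise. This is just the group $\Gamma(\bb)$ with $p$ in place
of $n$. Consequently
$$M'=\Gamma'\backslash\Hy^p$$
is a closed oriented manifold.

\subsection{The coefficient}

For $t\in\C$ we define a $p$-tuple of vectors in $V_\C=V\otimes\C$ by
$$x(t)=(e_1+te_{p+1},\ \dots,\ e_r+te_{p+r},\ e_{r+1},\ \dots,\ e_p).$$

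\begin{lem}\label{coefficient}
There are a $G$-equivariant map $v:V^p\to W$, a $\Gamma'$-invariant linear form
$\ell$ on $W$, and an integer $t$ with $0\leq t\leq|\mu|$, such that
$\ell(v(x(t)))\neq0$.
\end{lem}

\begin{proof}
Since $2r\leq n$, we have $b_m=0$ when $n$ is odd. So all $b_j$ are
nonnegative. Put $d_j=b_j-b_{j+1}$, where $b_{r+1}=0$, and note that
$\sum_jjd_j=|\mu|$. For a tuple $y$ of at least $r$ vectors in $V_\C$ define
$$\tau(y)=\bigotimes_{j=1}^r(y_1\wedge\dots\wedge y_j)^{\otimes d_j}\ \in\
E=\bigotimes_{j=1}^r\bigl({\textstyle\bigwedge^j}V_\C\bigr)^{\otimes d_j}.$$

Let $u=x(\sqrt{-1})$. The vectors $u_1,\dots,u_r$ are independent, isotropic
and mutually orthogonal, so they begin a Witt basis of $V_\C$. For the Borel
subalgebra defined by that basis, $\tau(u)$ is a highest weight vector of
weight $\mu$. We identify $W$ with the submodule of $E$ it generates, and
choose an equivariant projection $\pi:E\to W$. Put
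$$v(y)=\pi(\tau(y)),\qquad \ell(w)=\bigl(w,\tau(e_{p+1},\dots,e_{p+r})\bigr),$$
using the bilinear form that $(\ ,\ )$ induces on $E$. Then $v$ is equivariant
and $\ell$ is $\Gamma'$-invariant.

The function $P(t)=\ell(v(x(t)))$ is a polynomial of degree at most $|\mu|$.
Since $\pi$ fixes $\tau(u)$ and $(u_j,e_{p+k})=\sqrt{-1}\,\delta_{jk}$ for
$j,k\leq r$, we have
$$P(\sqrt{-1})=(\sqrt{-1})^{|\mu|}\neq0 .$$
So $P$ cannot vanish at all of $0,1,\dots,|\mu|$.
\end{proof}

We fix such $v$, $\ell$ and $t$, and write $x=x(t)\in L^p$.

\section{The translates of $x$ that come near $\Hy^p$}

Let $y=(y_1,\dots,y_p)$ belong to the orbit $\Gamma x$. Then $y_j\in L$, and
\begin{equation}\label{gram}
y_j\equiv x_j \bmod \bb,\qquad (y_j,y_k)=(x_j,x_k)\in\Z,\qquad
f(y_j)=\bar f(\bar y_j)\leq t^2+1 .
\end{equation}
We attach to $y$ the closed set
$$Z_y=\{z\in\Hy^n:\ |(z,y_j)|\leq1\ \text{for}\ 1\leq j\leq p\}.$$
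It is a tube around the totally geodesic subspace orthogonal to $y$. For
$z\in\Hy^n$ the form $f$ is positive definite on $z^\perp$. Hence for all
$w\in V$
\begin{equation}\label{positive}
f(w)+(z,w)^2=f\bigl(w+(z,w)z\bigr)\geq0,
\end{equation}
and the form $w\mapsto f(w)+2(z,w)^2$ is positive definite.

\begin{lem}\label{orbit}\leavevmode
\begin{enumerate}
\item A compact subset of $\Hy^n$ meets $Z_y$ for only finitely many
$y\in\Gamma x$.
\item If $y\in\Gamma x$ and $Z_y$ meets $\Hy^p$, then $y=hx$ for a unique
$h\in\Gamma'$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $z\in Z_y$, then $f(y_j)+2(z,y_j)^2\leq t^2+3$. For $z$ in a compact set
this bounds $y_j$, while (\ref{gram}) bounds $\bar y_j$. Only finitely many
elements of $\OO$ satisfy given bounds at both real places.

2. Let $z\in Z_y\cap\Hy^p$. Then $(z,y_j')=(z,y_j)$, so $f(y_j')\geq-1$ by
(\ref{positive}). Together with (\ref{gram}) this shows that $y_j''$ and
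$\bar y_j''$ have Euclidean length at most $\sqrt{t^2+2}$. The same is true of
$x_j''=\bar x_j''$. Each coordinate $c$ of $y_j''-x_j''$ therefore lies in
$\bb$ and satisfies
$$|c\,\bar c|\leq4(t^2+2)<N\bb .$$
Hence $c=0$, that is, $y_j''=x_j''$.

Since $x_j'=e_j$, it now follows from (\ref{gram}) that $y_1',\dots,y_p'$ are
orthonormal. So there is a unique $h\in SO(V')$ with $he_j=y_j'$ for
$1\leq j\leq p$. We extend it by the identity on $V''$, and then $hx=y$.

It remains to see that $h\in\Gamma'$. Columns $1,\dots,p$ of the matrix of
$h|V'$ are integral and congruent to $e_1,\dots,e_p$ modulo $\bb$. So the
cofactors $c_0,\dots,c_p$ of the entries in column $0$ are integral and
congruent to $1,0,\dots,0$. Put $J=\mathrm{diag}(-\sqrt a,1,\dots,1)$. Then
$h=J^{-1}\,{}^th^{-1}J$ on $V'$, and Cramer's rule shows that column $0$ is
$$(c_0,\ -\sqrt a\,c_1,\ \dots,\ -\sqrt a\,c_p).$$
This is integral and congruent to $e_0$ modulo $\bb$.
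\end{proof}

\section{The nonvanishing theorem}

We can now write down the cohomology class. Choose a smooth function $\chi$ on
$\R$ with support in $[-1,1]$ and integral $1$. For $y\in V^p$ define a
$p$-form in the variable $z\in\Hy^n$ by
$$\varphi_y=\chi((z,y_1))\cdots\chi((z,y_p))\
d(z,y_1)\wedge\dots\wedge d(z,y_p).$$
It is closed, being the pullback of a $p$-form on $\R^p$. It is supported in
$Z_y$, and $g^*\varphi_y=\varphi_{g^{-1}y}$ for $g\in G$. By the first part of
Lemma \ref{orbit} the sum
$$\omega=\sum_{y\in\Gamma x}\varphi_y\otimes v(y)$$
is locally finite. Thus $\omega$ is a smooth closed $W$-valued form, and it is
$\Gamma$-equivariant because $v$ is. The next theorem completes the proof of
Theorem \ref{main}.

\begin{thm}
The class of $\omega$ in $H^p(\Gamma,W)$ is nonzero.
\end{thm}

\begin{proof}
If $\eta$ is any equivariant form, the restriction of $\ell\circ\eta$ to
$\Hy^p$ is $\Gamma'$-invariant and descends to $M'$. So if $\omega=d\eta$ with
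$\eta$ equivariant, Stokes' theorem gives $\int_{M'}\ell\circ\omega=0$.

On the other hand, by the second part of Lemma \ref{orbit} only the terms
$y=hx$ with $h\in\Gamma'$ survive on $\Hy^p$, and for them
$\ell(v(y))=\ell(v(x))$. Since $\Gamma'$ acts freely and preserves orientation,
we may unfold the integral:
$$\int_{M'}\ell\circ\omega
=\ell(v(x))\int_{M'}\sum_{h\in\Gamma'}h^*\varphi_x
=\ell(v(x))\int_{\Hy^p}\varphi_x .$$
On $\Hy^p$ we have $(z,x_j)=z_j$, so the last integral is
$\int_{\R^p}\chi(z_1)\cdots\chi(z_p)\,dz_1\cdots dz_p=1$. The period is
therefore $\ell(v(x))$, which is nonzero by Lemma \ref{coefficient}.
\end{proof}

We end with an example. It shows that the words ``sufficiently large'', applied
to $\bb$ in \cite{Millson}, must be read in the sense of divisibility, as we
have done.

\begin{rem}
Let $g\neq1$ belong to the group $\Gamma$ for $n=1$, and put
$\bb_k=(\tr g^k)$. The norms of these ideals are unbounded, because
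$\tr g^k\to\infty$ while the rotations $\bar g^k$ return arbitrarily close to
$1$. By the Cayley--Hamilton theorem $1+g^{2k}=(\tr g^k)\,g^k$. So for any $n$
the matrix $(-g^{2k})\oplus1$ lies in $\Gamma(\bb_k)$, and it interchanges the
sheets. For even $n$ it reverses the orientation of the projective model of
$\Hy^n$. Hence $H^n(\Gamma(\bb_k),\C)=0$, and a lower bound on $N\bb$ alone
cannot give statement 3.
\end{rem}

\end{document}
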